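# The Rate-Distortion Function of the Sawbridge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sawbridge is a benchmark source for nonlinear compression. Wagner and Ballé found its optimal entropy-distortion tradeoff when realizations are encoded one at a time. We remove that restriction and characterize its Shannon rate-distortion function $R(\Delta)$ at every distortion. The optimal test channel is unique, has finitely many outputs, and is determined by a finite system of ordinary differential equations. We deduce that, in nats,
$$R(\Delta)=\log\frac{1+\sqrt{1-4\kappa\Delta}}{2\Delta}-1-\sqrt{1-4\kappa\Delta}+O(e^{-c/\Delta})$$
for constants $\kappa\in[1,1.197]$ and $c>0$, and we give an exact formula at low rates. One-shot compression loses less than $\log_2(e^2/6)\approx0.3004$ bits at every distortion, and this constant is sharp.

## 1. Introduction

Learned compressors are hard to evaluate because the best possible performance is rarely known for sources with nonlinear structure. One exception is the *sawbridge*, a sawtooth with a uniformly placed jump, which Donoho *et al.* [1] discuss and attribute to Meyer. Wagner and Ballé [2] determined its one-shot entropy-distortion function and observed that trained networks attain it. Later work treats one-shot compression of related sources with circular symmetry [3, 4].

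The one-shot function is not the ultimate limit, since an encoder may process many realizations jointly. Lei *et al.* [5] found experimentally that this helps for the sawbridge, and they compared their codes with a neural estimate of the rate-distortion function $R(\Delta)$. To our knowledge, not even the constant term in the high-rate expansion of $R(\Delta)$ has been determined.

We characterize $R(\Delta)$ exactly at all distortions (Theorem 1). From this we obtain closed-form bounds that differ by less than $0.44\Delta$ nats (Theorem 2), and the exact worst-case cost of one-shot operation (Corollary 1). At high rates we obtain the expansion of $R(\Delta)$ to all orders, with an exponentially small remainder (Theorem 3). There the optimal test channel has at least $c/\Delta^2$ outputs, whereas the optimal one-shot encoder has about $1/(6\Delta)$. At low rates we reduce $R(\Delta)$ to two integrals (Theorem 4). We do not obtain a closed form for $\kappa$, a matching upper bound on the number of outputs, or the endpoint of the low-rate range.

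Several ingredients come from earlier work. The optimality conditions in Section 2 are classical [6, 7]. Proving discreteness through analyticity goes back to Smith [8] and, in rate-distortion theory, to Fix [9] and Rose [10]. Here the reproduction space is infinite-dimensional, and we first reduce it to a curve. The logistic law appears because it maximizes entropy for a given mean absolute difference (see Hosking [11]). Section 5 uses exponential weights in the manner of Agmon's decay estimates. Its last step turns flatness away from the boundary into a lower bound on support size, as Firdaus *et al.* [12] do for the amplitude-constrained Gaussian channel. The onset of positive rate for scalar sources is studied in [13].

Section 2 sets up the problem and Section 3 solves it. Section 4 gives the closed-form bounds. Sections 5 and 6 treat high and low rates.

## 2. The Sawbridge

All logarithms are natural, and $\|\cdot\|$ denotes an $L^2$ norm.

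**Definition 1.** The *sawbridge* is $X(t)=t-\mathbf 1(t\ge U)$, $t\in[0,1]$, with $U$ uniform on $[0,1]$. Its *rate-distortion function* is
$$R(\Delta)=\inf\{I(X;\hat X):E\|X-\hat X\|^2\le\Delta\}.$$

Let $H_n(\Delta)$ be the infimum of the output entropy per realization over encoders of $n$ independent sawbridges with mean squared error at most $\Delta$ per realization. The source coding theorem [6, Sec. 7.2] gives $R(\Delta)=\inf_nH_n(\Delta)=\lim_nH_n(\Delta)$ for $\Delta>0$. All of these vanish for $\Delta\ge1/6$.

The case $n=1$ is [2, Theorem 2]. For $0<\Delta<1/6$, write $6\Delta=Mp^2+q^2$, where $M$ is a positive integer, $Mp+q=1$ and $0\le q<p$. Then
$$H_1(\Delta)=-Mp\log p-q\log q.\tag{1}$$

For $\lambda>0$ we study the concave function
$$\Lambda(\lambda)=\inf\{I(X;\hat X)+\lambda E\|X-\hat X\|^2\}.$$
It is convenient to stretch time to $J=[0,\lambda]$. Put $S=\lambda U$, and represent $\hat X$ by $F(x)=x/\lambda-\hat X(x/\lambda)$. Then $\lambda\|X-\hat X\|^2=d(S,F)$, where
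$$d(x,F)=\int_0^xF^2+\int_x^\lambda(1-F)^2,\qquad \partial_xd(x,F)=2F(x)-1.$$
For any distribution function $G$ on $J$,
$$\int d(x,F)\,dG(x)=\int_JG(1-G)+\|F-G\|^2.\tag{2}$$

Let $\mathcal F$ be the set of nondecreasing maps $J\to[0,1]$, which is compact in $L^2(J)$. For a probability measure $Q$ on $\mathcal F$, define
$$Z_Q(x)=\int e^{-d(x,F)}Q(dF),\qquad Q_x(dF)=\frac{e^{-d(x,F)}}{Z_Q(x)}Q(dF),$$
$$\Psi(Q)=-\frac1\lambda\int_J\log Z_Q,\qquad c_Q(F)=\frac1\lambda\int_J\frac{e^{-d(x,F)}}{Z_Q(x)}\,dx.$$

**Lemma 1.**

(a) *$\Lambda(\lambda)=\min_Q\Psi(Q)$, and all minimizers have the same $Z_Q$. The optimal test channels are exactly the kernels $Q_x$ with $Q$ a minimizer.*

(b) *For every $Q$, the function $c_Q$ attains its maximum over $L^2(J)$. Each maximizer satisfies $F(0)=0$, $F(\lambda)=1$ and*
$$F'=\frac{e^{-d(\cdot,F)}}{\lambda\,c_Q(F)\,Z_Q}.$$

(c) *$Q$ minimizes $\Psi$ if and only if $c_Q\le1$ everywhere. In that case $c_Q=1$ holds $Q$-almost surely.*

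*Proof.* Replacing $F$ by the conditional distribution function of $S$ given $F$ does not increase the mutual information. By (2), it strictly lowers the distortion unless it changes nothing. So we need only consider channels $P_x$ into $\mathcal F$. If $P$ is the output law, then for every $Q$,
$$I(S;F)+E\,d(S,F)+\mathrm{KL}(P\|Q)=\Psi(Q)+E\,\mathrm{KL}(P_S\|Q_S).$$
Taking first $Q=P$ and then $P_x=Q_x$ identifies the two minimization problems. The minimum exists by compactness, and $Z_Q$ is unique by strict convexity of $-\log$. This proves (a).

Given $F\in L^2(J)$, let $\tilde F$ be the distribution function with density proportional to $e^{-d(\cdot,F)}/Z_Q$. Jensen's inequality and (2) give
$$\frac{c_Q(\tilde F)}{c_Q(F)}=\int e^{d(x,F)-d(x,\tilde F)}\,d\tilde F(x)\ge e^{\|F-\tilde F\|^2}.$$
Thus the maximum over $\mathcal F$ is global, and maximizers satisfy $F=\tilde F$. This is (b).

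Finally, $\Psi$ is convex, its derivative at $Q$ toward $Q'$ is $1-\int c_Q\,dQ'$, and $\int c_Q\,dQ=1$. This gives (c). ∎

## 3. Optimal Compression

Given a continuous function $b$ on $J$ and $a\ge0$, let $G_a$ solve
$$G''=2G'(b-G),\qquad G(0)=0,\quad G'(0)=a.\tag{3}$$
With $W(x)=\exp\int_0^x(2b-1)$, this says
$$G_a'(x)=a\exp\Big(2\int_0^x(b-G_a)\Big)=aW(x)\,e^{d(0,G_a)-d(x,G_a)}.\tag{4}$$
Since $G_a\ge0$, the derivative is bounded and the solution exists on all of $J$. For $a>0$ set
$$\gamma(a)=\frac{G_a(\lambda)}a\,e^{-d(0,G_a)}=\int_JW(x)e^{-d(x,G_a)}\,dx.\tag{5}$$

**Definition 2.** A *solution of order $N$* consists of weights $\mu_1,\dots,\mu_N>0$, slopes $a_1>\dots>a_N>0$ with $\sum_j\mu_ja_j=1$, and functions on $J$ satisfying
$$F_j''=2F_j'(b-F_j),\qquad b=\sum_i\mu_iF_iF_i',$$
$$F_j(0)=0,\qquad F_j'(0)=a_j,\qquad F_j(\lambda)=1.$$
It is *admissible* if, for this $b$, every $a_j$ maximizes $\gamma$ on $(0,\infty)$.

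**Theorem 1.** *For every $\lambda>0$ there is exactly one admissible solution. Call its order $N(\lambda)$. The unique test channel attaining $\Lambda(\lambda)$ outputs $F_j$ with probability $\mu_jF_j'(S)$. Its distortion and rate are*
$$\Delta_\lambda=\frac1{\lambda^2}\sum_j\mu_j\int_JF_j(1-F_j),\qquad R(\Delta_\lambda)=\frac1\lambda\sum_j\mu_j\int_JF_j'\log(\lambda F_j').\tag{6}$$
*Moreover, $\Lambda$ is continuously differentiable, $\Lambda'(\lambda)=\Delta_\lambda$, and $\Delta_\lambda$ takes every value in $(0,1/6)$.*

*Proof.* *Minimizers give admissible solutions.* Let $Q$ minimize $\Psi$. By Lemma 1 it is carried by maximizers of $c_Q$, which are continuous. Hence $b(x)=\int F(x)\,Q_x(dF)$ is continuous with values in $[0,1]$, and $(\log Z_Q)'=1-2b$. So $1/Z_Q$ is proportional to $W$, and $c_Q(G_a)$ is proportional to $\gamma(a)$. By Lemma 1(b) and (4), every maximizer of $c_Q$ is a function $G_a$ with $G_a(\lambda)=1$.

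The map $a\mapsto G_a(\lambda)-1$ is analytic near $[0,\infty)$ and equals $-1$ at $0$. At any of its zeros $G_a\le1$, so $G_a'\ge ae^{-2\lambda}$ and $a\le e^{2\lambda}/\lambda$. It therefore has finitely many zeros, and $Q$ has finite support $\{F_j\}$. Put $\mu_j=\lambda Q(\{F_j\})$. Lemma 1 gives $Q_x(\{F_j\})=\mu_jF_j'(x)$, so these data form an admissible solution.

*Admissible solutions give minimizers.* For any solution, $P=\sum_j\mu_jF_j'$ satisfies $P'=2b(P-1)$ and $P(0)=1$. Hence
$$\sum_j\mu_jF_j'=1\ \text{ on }J,\qquad \sum_j\mu_j=\lambda.\tag{7}$$
Let $Q$ put mass $\mu_j/\lambda$ on $F_j$. If the solution is admissible and $\gamma^*=\max\gamma$, then (4) and (5) give $F_j'=We^{-d(\cdot,F_j)}/\gamma^*$. By (7), $\lambda WZ_Q=\gamma^*$. As before, every maximizer of $c_Q$ is some $G_a$, and $c_Q(G_a)=\gamma(a)/\gamma^*\le1$. Thus $Q$ minimizes $\Psi$.

*Uniqueness.* All minimizers share $Z_Q$, and hence $b$. The function $b$ is smooth because it comes from the system in Definition 2. It suffices to show that the functions $e^{-d(\cdot,G_a)}$, $a>0$, are linearly independent. Equivalently, we show this for $u_a(x)=\exp(-2\int_0^xG_a)$, which satisfies
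$$(\log u_a)''=-2a\,e^xW(x)\,u_a,\qquad u_a(0)=1,\quad u_a'(0)=0.$$
Repeated differentiation shows that $u_a^{(2n)}(0)$ is a polynomial $P_n(a)$.

As $a\to\infty$, the Taylor coefficients of $u_a(x/\sqrt a)$ converge to those of the solution of $(\log u)''=-2u$ with the same initial data, which is $\operatorname{sech}^2x$. Thus $a^{-n}P_n(a)\to(\operatorname{sech}^2)^{(2n)}(0)$. Up to sign this is a tangent number, so it is nonzero and $P_n$ has degree exactly $n$. A relation $\sum_j\alpha_ju_{a_j}=0$ therefore implies $\sum_j\alpha_jp(a_j)=0$ for every polynomial $p$. Hence all $\alpha_j$ vanish.

*The remaining claims.* Output $j$ has probability $\mu_j/\lambda$ and posterior density $F_j'$, which gives (6). In the original time scale, $\mathcal F$ does not depend on $\lambda$, and both $\Psi$ and $\partial_\lambda\Psi$ are jointly continuous in $(\lambda,Q)$. The unique minimizer is therefore weakly continuous in $\lambda$. The envelope theorem shows that $\Lambda'=\partial_\lambda\Psi=\Delta_\lambda$ and that this derivative is continuous.

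By (1), $\lambda\Delta_\lambda\le\Lambda(\lambda)\le\log M+\lambda/(6M)$ for every $M$, so $\Delta_\lambda\to0$ as $\lambda\to\infty$. Pinsker's inequality gives
$$\frac16-\Delta_\lambda=\frac1\lambda E\int_J\Big(F(x)-\frac x\lambda\Big)^2dx\le\frac{I(S;F)}2\le\frac\lambda{12},$$
so $\Delta_\lambda\to1/6$ as $\lambda\to0$. ∎

## 4. Closed-Form Bounds

Let $\sigma(x)=1/(1+e^{-x})$, and let $k=\sigma'=\sigma(1-\sigma)$ be the logistic density. Its entropy is $2$ and its Fourier transform is $\hat k(\omega)=\pi\omega/\sinh\pi\omega$.

Write $f_j=F_j'$ and $\psi(p,q)=p\log(p/q)-p+q\ge0$. We measure how far $F_j$ is from being logistic by
$$\mathcal E_j=\int_J\psi\big(f_j,F_j(1-F_j)\big)=\int_Jf_j\log f_j+\int_JF_j(1-F_j)+1.\tag{8}$$
The second equality uses $\int_0^1\log(u(1-u))\,du=-2$. Define $\Phi$ and $m$ by
$$\Lambda(\lambda)=\log\lambda-1+\frac{\Phi(\lambda)}\lambda,\qquad m=\sum_j\mu_jF_j(1-F_j).$$
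By (6), (7) and the log-sum inequality,
$$\Phi(\lambda)=\sum_j\mu_j\mathcal E_j\ge\int_J\psi(1,m).\tag{9}$$

Let $\mathcal G=0.91596\ldots$ be Catalan's constant, and put $\bar\kappa=4\mathcal G-\pi^2/4=1.1964\ldots$.

**Lemma 2.** *For $\lambda\le4$ we have $\Lambda(\lambda)=\lambda/6$. For $\lambda\ge4$ we have $1\le\Phi(\lambda)\le1.3$. Also $\limsup_{\lambda\to\infty}\Phi(\lambda)\le\bar\kappa$.*

*Proof.* The zero-rate channel gives
$$\Phi(\lambda)\le\lambda(\lambda/6-\log\lambda+1).\tag{10}$$
By (7) and Jensen's inequality, $m(x)\le x(1-x/\lambda)$. The function $\psi(1,\cdot)$ decreases on $(0,1]$. For $\lambda\le4$, substituting the bound on $m$ into (9) gives equality in (10). For $\lambda\ge4$ it gives $\Phi\ge2\int_0^1\psi(1,x)\,dx=1$.

For the upper bound, let $Y$ be uniform on $J$ and let $V$ be independent with density $k$. Let $S$ be the point of $J$ of the form $\pm(Y+V)+2n\lambda$, $n\in\mathbb Z$. Its conditional density is
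$$p(x|y)=\sum_n\big[k(x-y+2n\lambda)+k(x+y+2n\lambda)\big].$$
This is symmetric in $(x,y)$, so $S$ is uniform and $E[X|Y]$ is a valid reproduction. We have
$$p(S|Y)=\sum_n\big[k(V+2n\lambda)+k(V+2Y+2n\lambda)\big].$$
Factor out $k(V)$ and use $\log(1+\sum z_i)\le\sum\log(1+z_i)$. This yields
$$I(S;Y)\le\log\lambda-2+\frac K{2\lambda}+2\sum_{n\ge1}\int k(u)\log\Big(1+\frac{k(u+2n\lambda)}{k(u)}\Big)du,$$
where $K=\iint k(u)\log(1+k(v)/k(u))\,du\,dv$.

The function $p\log(1+q/p)$ increases in both arguments. Using $k(u)\le e^u$ and $k(u+2n\lambda)\le e^{-u-2n\lambda}$, the $n$th integral is at most
$$e^{-n\lambda}\int_0^\infty\log(1+t^{-2})\,dt=\pi e^{-n\lambda}.$$
To evaluate $K$, use
$$\log(1+z)=\frac1{2\pi i}\int_{\Re\zeta=1/2}\frac{\pi z^\zeta}{\zeta\sin\pi\zeta}\,d\zeta,\qquad\int k^\zeta=\frac{\Gamma(\zeta)^2}{\Gamma(2\zeta)}.$$
The reflection formula, followed by moving the contour to the right, gives
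$$K=\frac1{2\pi i}\int_{\Re\zeta=1/2}\frac{2\pi^2\cos\pi\zeta\;d\zeta}{\zeta(1-2\zeta)\sin^2\pi\zeta}=\sum_{n\ge1}(-1)^{n-1}\Big(\frac8{(2n-1)^2}-\frac2{n^2}\Big)=8\mathcal G-\frac{\pi^2}6.$$

The coefficients of $X$ in the orthonormal basis $\sqrt2\sin\pi nt$ are $-\sqrt2\cos(\pi nU)/(\pi n)$ [2, Theorem 1]. Also $E[\cos\pi nU\,|\,Y]=\hat k(\pi n/\lambda)\cos(\pi nY/\lambda)$. The distortion is therefore
$$D=\sum_{n\ge1}\frac{1-\hat k(\pi n/\lambda)^2}{\pi^2n^2}.$$
Now $(1-\hat k(\omega)^2)/\omega^2$ is the Fourier transform of $|x|/(e^{|x|}-1)$, so Poisson summation gives
$$\lambda^2D=\lambda-\frac{\pi^2}6+\sum_{n\ge1}\frac{4n\lambda^2}{e^{2n\lambda}-1}.$$
Altogether,
$$\Phi(\lambda)\le\bar\kappa+\frac{2\pi\lambda}{e^\lambda-1}+\sum_{n\ge1}\frac{4n\lambda^2}{e^{2n\lambda}-1}.$$
The right side is below $1.28$ at $\lambda=6.2$ and decreases to $\bar\kappa$ thereafter. On $[4,6.2]$, the right side of (10) is convex and is below $1.295$ at both endpoints. ∎

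For $1\le\kappa\le1.3$ and $0<\Delta<1/6$, define
$$\rho_\kappa(\Delta)=\log\frac{1+r}{2\Delta}-1-r,\qquad r=\sqrt{1-4\kappa\Delta}.$$

**Theorem 2.** *For all $0<\Delta<1/6$,*
$$\rho_1(\Delta)\le R(\Delta)\le\rho_{1.3}(\Delta)<\rho_1(\Delta)+0.44\Delta.$$

*Proof.* The function $\lambda\mapsto\log\lambda-1+\kappa/\lambda-\lambda\Delta$ is concave on $[2\kappa,\infty)$. Its maximum there is $\rho_\kappa(\Delta)$, attained at $\lambda_\kappa=(1+r)/(2\Delta)$.

Since $\lambda_1>4$, Lemma 2 gives $R(\Delta)\ge\Lambda(\lambda_1)-\lambda_1\Delta\ge\rho_1(\Delta)$. By Theorem 1 and Lemma 2, $\Delta=\Delta_\lambda$ for some $\lambda>4$. Then $R(\Delta)=\Lambda(\lambda)-\lambda\Delta\le\rho_{1.3}(\Delta)$. Finally, $\partial_\kappa\rho_\kappa=2\Delta/(1+r)$ and $r>0.365$. ∎

This is precise enough to determine how much block coding can improve on (1).

**Corollary 1.** *For all $\Delta>0$ we have $H_1(\Delta)-R(\Delta)<\log(e^2/6)$. The difference tends to $\log(e^2/6)$ as $\Delta\to0$.*

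*Proof.* We may assume $\Delta<1/6$. In (1) write $q=up$ and $z=pu(1-u)$. Then $6\Delta=p(1-z)$, and
$$H_1(\Delta)+\log(6\Delta)=\log(1-z)-pu\log u\le p\,\xi(u)-z^2/2,\tag{11}$$
where $\xi(u)=-u\log u-u(1-u)$. The derivative $\xi'(u)=2u-2-\log u$ is convex. It vanishes at $1$ and at a point $u_*<0.2033$. Hence $\xi\le\xi(u_*)=u_*(1-u_*)<0.162$ on $[0,1]$.

The function $\rho_1(\Delta)+\log(e^2\Delta)$ vanishes at $0$ and has derivative $2/(1+\sqrt{1-4\Delta})\ge1+\Delta$. So it is at least $\Delta+\Delta^2/2$. Next, $z\le u(1-u)/(1+u)\le3-2\sqrt2$, so $(1-z)^2>2/3$. Using $z^2/2-pz/6\ge-p^2/72$, we get
$$\Delta+\frac{\Delta^2}2+\frac{z^2}2\ge\frac p6-\frac{p^2}{72}\big(1-(1-z)^2\big)\ge\frac{35p}{216}>0.162\,p.$$
Thus $H_1(\Delta)+\log(6\Delta)<R(\Delta)+\log(e^2\Delta)$. Both sides tend to zero with $\Delta$, by the identity in (11) and Theorem 2. ∎

## 5. High-Rate Compression

At high rates a single member of the family $\rho_\kappa$ is accurate beyond all orders.

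**Theorem 3.** *There are constants $\kappa\in[1,4\mathcal G-\pi^2/4]$ and $c>0$ such that*
$$R(\Delta)=\rho_\kappa(\Delta)+O(e^{-c/\Delta})\qquad(\Delta\to0).$$
*Moreover, $N(\lambda)\ge c/\Delta_\lambda^2$ for all large $\lambda$.*

In particular, $R(\Delta)=\log\frac1{e^2\Delta}+\kappa\Delta+\frac12\kappa^2\Delta^2+O(\Delta^3)$.

The proof shows that the influence of the endpoints of $J$ decays exponentially. Throughout this section $\lambda\ge4$, and $C$ denotes absolute constants. Extend $F_j$ to a distribution function on $\mathbb R$, and let $y_j$ be its median. For the optimal $Q$, put $\phi=1-\log(\lambda Z_Q)$ on $J$ and $\phi=0$ elsewhere. By Lemma 1,
$$f_j=e^{\phi-1-d(\cdot,F_j)}\quad\text{on }J.\tag{12}$$
On $\mathbb R$ define
$$k_j=k(\cdot-y_j),\qquad h_j=f_j-F_j(1-F_j),\qquad\delta_j=f_j-k_j,\qquad\beta=\mathbf 1_J-k*\mathbf 1_J.$$

**Lemma 3.**

(a) *$\int\phi f_j=\mathcal E_j$, and $k*\phi\le\beta$ on $J$.*

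(b) *$\phi=\Phi'(\lambda)+\sum_j\mu_jh_j$ on $J$.*

(c) *$|\phi|\le C$ and $f_j+F_j(1-F_j)\le Ck_j$. The medians in any unit interval have total weight $\sum\mu_j\le C$.*

(d) *$\int_{\mathbb R}(h_j^2+\delta_j^2)/k_j\le C\mathcal E_j$.*

*Proof.* (a) The identity follows from (12), (2) and (8). For $x,y\in J$,
$$d\big(x,\sigma(\cdot-y)\big)\le\int_{-\infty}^{x-y}\sigma^2+\int_{x-y}^\infty(1-\sigma)^2=-1-\log k(x-y).$$
Hence
$$1\ge c_Q\big(\sigma(\cdot-y)\big)\ge\int_Je^{\phi(x)}k(x-y)\,dx\ge\int_J(1+\phi(x))\,k(x-y)\,dx,$$
which is the inequality.

(b) We have $\phi'=2b-1=-m'$, so $\phi+m-1$ is constant on $J$. By (a), (7) and (9), $\int\phi=\Phi$. By (6), $\int m=\lambda^2\Delta_\lambda$. The constant is therefore
$$\Phi/\lambda+\lambda\Delta_\lambda-1=\Phi'(\lambda).\tag{13}$$
Since $1-m=\sum_j\mu_jh_j$ on $J$, the claim follows.

(c) The function $m$ is 1-Lipschitz, and $\int_J\psi(1,m)\le1.3$ by (9). Hence $0\le m\le C$. So $\phi$ has bounded oscillation on $J$, and its mean $\Phi/\lambda$ lies in $[0,1]$. Thus $|\phi|\le C$.

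Because $y_j$ is a median, $d(x,F_j)\ge|x-y_j|/4$. Then (12) gives
$$\int\big|F_j-\mathbf 1_{[y_j,\infty)}\big|=\int|x-y_j|\,f_j(x)\,dx\le C.\tag{14}$$
As $d(x,\mathbf 1_{[y_j,\infty)})=|x-y_j|$, it follows that $\big|d(x,F_j)-|x-y_j|\big|\le C$. Using (12) again, $k_j/C\le f_j\le Ck_j$ on $J$. Integrating the upper bound gives $F_j(1-F_j)\le Ck_j$. The lower bound and (7) give the bound on the weights.

(d) Since $\psi(p,q)\ge(\sqrt p-\sqrt q)^2\ge(p-q)^2/(2p+2q)$, part (c) gives $\int h_j^2/k_j\le C\mathcal E_j$. The function $g=F_j-\sigma(\cdot-y_j)$ vanishes at $y_j$ and satisfies
$$\delta_j=g'=h_j+\big(1-F_j-\sigma(\cdot-y_j)\big)g.$$
By (14), the coefficient of $g$ is within $C$ of $-\operatorname{sgn}(x-y_j)$ in $L^1$. Solving this linear equation gives
$$|g(x)|\le C\Big|\int_{y_j}^xe^{-|x-t|}|h_j(t)|\,dt\Big|,$$
and so
$$e^{|x-y_j|/2}|g(x)|\le C\int e^{-|x-t|/2}\,e^{|t-y_j|/2}|h_j(t)|\,dt.$$
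Young's inequality yields $\int g^2/k_j\le C\int h_j^2/k_j$. Finally, $|\delta_j|\le|h_j|+|g|$. ∎

Fix $x_0\in[\lambda/4,3\lambda/4]$ and $0<\eta\le1/8$. Put
$$s(x)=\operatorname{sech}\eta(x-x_0),\qquad\tau(x)=\tanh\eta(x-x_0).$$
Then $s(x)\le e^{\eta|x-y|}s(y)$. The constants $C$ below do not depend on $\eta$ or $x_0$.

**Lemma 4.** *If $\eta$ is below an absolute constant, then for every finite signed measure $\nu$,*
$$\|k*(s\nu)\|\le2\|s\,(k*\nu)\|,\qquad\Big\|\frac{k*(s^2\nu)-s^2(k*\nu)}s\Big\|\le C\eta\,\|s\,(k*\nu)\|.$$

*Proof.* Let $k^-(x)=k(x)\sinh\eta x$ and $k^+(x)=k(x)(\cosh\eta x-1)$. In the strip $|\Im\omega|\le1/2$, the function $\hat k$ has no zeros, and its logarithmic derivative $1/\omega-\pi\coth\pi\omega$ is bounded. Hence $|\hat k(\omega\pm i\eta)-\hat k(\omega)|\le C\eta\,\hat k(\omega)$ for real $\omega$. By Plancherel's theorem, for every finite signed measure $\xi$,
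$$\|k^\pm*\xi\|\le C\eta\,\|k*\xi\|.\tag{15}$$

The addition formulas
$$s(x)=s(y)\big[\cosh\eta(x-y)-\tau(x)\sinh\eta(x-y)\big],$$
$$\tau(x)-\tau(y)=s(x)s(y)\sinh\eta(x-y)$$
give
$$s\,(k*\xi)=k*(s\xi)+k^+*(s\xi)-\tau\,\big(k^-*(s\xi)\big),$$
$$k*(\tau\xi)=\tau\,(k*\xi)-s\,\big(k^-*(s\xi)\big).$$
For small $\eta$, the first identity and (15) prove the first claim. The second identity then gives $\|k*(\tau\xi)\|\le2\|k*\xi\|$. Since $s^2=1-\tau^2$,
$$s(y)^2-s(x)^2=s(x)s(y)\big(\tau(x)+\tau(y)\big)\sinh\eta(x-y).\tag{16}$$
The function in the second claim thus equals $\tau\,(k^-*(s\nu))+k^-*(\tau s\nu)$. Its norm is at most $C\eta\|k*(s\nu)\|$, and the first claim completes the proof. ∎

From now on, $\nu$ is the measure with masses $\mu_j$ at the points $y_j$, minus Lebesgue measure on $J$.

**Lemma 5.** *There is an absolute constant $\eta>0$ for which*
$$|\Phi'(\lambda)|+\|k*(s\nu)\|\le Ce^{-\eta\lambda/4}.$$

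*Proof.* Write $\varepsilon=e^{-\eta\lambda/4}$, $s_j=s(y_j)$, and
$$A=\sum_j\mu_js_j^2\mathcal E_j.$$
We first bound both quantities in terms of $A$, and then show that $A\le C\varepsilon^2$.

If $\ell(x)$ is the distance from $x$ to $\{0,\lambda\}$, then $s\le2\varepsilon e^{\eta\ell}$ and $|\beta|\le2e^{-\ell}$. Therefore
$$\int s^2|\beta|+\|s\beta\|^2\le C\varepsilon^2.\tag{17}$$
Define
$$w(x)=\sum_j\mu_js_j\,e^{|x-y_j|/4}\big(|h_j(x)|+|\delta_j(x)|\big).$$
Lemma 3(c) gives $\sum_j\mu_jk_j(x)e^{|x-y_j|/2}\le C$. The Cauchy–Schwarz inequality and Lemma 3(d) then give $\|w\|^2\le CA$. By (7), $k*\nu=\beta-\sum_j\mu_j\delta_j$, so
$$\|s\,(k*\nu)\|\le\|s\beta\|+\|w\|\le C\sqrt{A+\varepsilon^2}.\tag{18}$$

Let $\chi=\sum_j\mu_js_j^2f_j$. For $x\in J$, the numbers $\mu_jf_j(x)$ form a probability vector under which $e^{|x-y_j|/4}$ has mean at most $C$. Using Jensen's inequality for the lower bound, we get $s^2/C\le\chi\le Cs^2$ on $J$.

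Lemma 3(b) gives $s|\phi-\Phi'|\le w$ on $J$. By Lemma 3(a) and (c), $\Phi'=\mathcal E_j-\int f_j(\phi-\Phi')$ and $0\le\mathcal E_j\le C$. Hence
$$(\Phi')^2\le C\mathcal E_j+2\int f_j(\phi-\Phi')^2.$$
Multiplying by $\mu_js_j^2$ and summing yields $(\Phi')^2\int_Js^2\le CA$. As $\int_Js^2\ge1$, we conclude that
$$|\Phi'|+\|s\phi\|\le C\sqrt A.\tag{19}$$

Lemma 3(a) and (17) also give
$$A=\int\phi\chi,\qquad\int\phi\cdot\big(k*(s^2\mathbf 1_J)\big)=\int_Js^2\,(k*\phi)\le C\varepsilon^2.$$
The difference of the two functions paired with $\phi$ is
$$\chi-k*(s^2\mathbf 1_J)=s^2\beta+\sum_j\mu_j(s_j^2-s^2)\delta_j+\big[k*(s^2\nu)-s^2(k*\nu)\big].$$
By (16), the middle term has absolute value at most $C\eta\,sw$. Integrate against $\phi$, and apply (17), Lemma 4, (18) and (19):
$$A\le C\varepsilon^2+C\eta\,\|s\phi\|\big(\|w\|+\|s\,(k*\nu)\|\big)\le C\varepsilon^2+C\eta\,(A+\varepsilon^2).$$
For small enough $\eta$ this gives $A\le C\varepsilon^2$. The lemma now follows from (18), (19) and Lemma 4. ∎

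*Proof of Theorem 3.* Integrating the bound on $\Phi'$ shows that $\Phi(\lambda)=\kappa+O(e^{-\eta\lambda/4})$ for some $\kappa$. Lemma 2 places $\kappa$ in $[1,\bar\kappa]$, and (13) gives $\lambda\Delta_\lambda\to1$.

Now repeat the proof of Theorem 2 with this estimate of $\Phi$. The lower bound uses the multiplier $\lambda_\kappa$, and the upper bound uses a multiplier with $\Delta_\lambda=\Delta$. Both are asymptotic to $1/\Delta$, so the first claim follows.

For the second claim, let $g(x)=(1-x^2)(\sin x/x)^4$. This function is integrable, is nonpositive for $|x|\ge1$, and has Fourier transform supported in $[-4,4]$. Its integral is $2\pi/3-\pi/2=\pi/6$. Put $\Omega=\eta\lambda/(32\pi)$ and $g_\Omega(x)=\Omega\,g(\Omega(x-x_0))$. Since $\hat k(\omega)\ge e^{-\pi|\omega|}$, Plancherel's theorem and Lemma 5 give
$$\Big|\int g_\Omega\,s\,d\nu\Big|\le e^{4\pi\Omega}\,\|g_\Omega\|\,\|k*(s\nu)\|\le C\sqrt\Omega\,e^{-\eta\lambda/8}.$$
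On the other hand, $\int_Jg_\Omega s\,dx\to\pi/6$ uniformly in $x_0$, by dominated convergence. For large $\lambda$ we therefore have $\sum_j\mu_js_jg_\Omega(y_j)>0$. So every $x_0\in[\lambda/4,3\lambda/4]$ is within $1/\Omega$ of some median. Hence $N(\lambda)\ge\lambda\Omega/4=\eta\lambda^2/(128\pi)$, and $\lambda\sim1/\Delta_\lambda$. ∎

## 6. Low-Rate Compression

At low rates the system in Definition 2 can be integrated. For $B>0$ define
$$T_n(B)=\int_0^{\pi/2}\sin^n\theta\,\sqrt{\frac{B\cos^2\theta}{1-e^{-B\cos^2\theta}}}\;d\theta.$$

**Theorem 4.** *We have $N(\lambda)=1$ if and only if $\lambda\le\pi^2/2$, and $N(\lambda)=2$ on an open interval with left endpoint $\pi^2/2$. For all sufficiently small $B>0$,*
$$R\Big(\frac16-\frac{B\,T_2(B)}{4\,T_0(B)^3}\Big)=\frac B2\Big(\frac{3T_2(B)}{T_0(B)}-1\Big).$$

*Proof.* Put $\lambda_0=\pi^2/2$. By (7), the only solution of order one has $F_1=b=x/\lambda$. For this $b$, the function $v(t)=\log\big(\lambda G_a'(t\sqrt{\lambda/2})\big)$ satisfies
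$$\ddot v=1-e^v,\qquad\dot v(0)=0,\qquad\dot v(\sqrt{2\lambda})=\sqrt{2\lambda}\,\big(1-G_a(\lambda)\big).$$
Let $P(E)$ be the half-period of this oscillator at energy $E=\dot v^2/2+e^v-1-v$. We compute its Laplace transform as a phase-space integral, a device used by Rothe [14]. With Binet's formula for $\log\Gamma$, for $z>0$,
$$\int_0^\infty2P(E)e^{-zE}\,dE=\sqrt{\frac{2\pi}z}\,e^zz^{-z}\Gamma(z)=\frac{2\pi}z\exp\int_0^\infty e^{-zt}\vartheta(t)\,dt.$$
Here $\vartheta(t)=\frac1t\big(\frac12-\frac1t+\frac1{e^t-1}\big)$ is positive and bounded, and $\vartheta(0+)=1/12$. Inverting the transform gives
$$P(E)=\pi\Big(1+\sum_{n\ge1}\frac1{n!}\int_0^E\vartheta^{*n}\Big).$$
Thus $P(E)>\pi$ for $E>0$, and $P(E)-\pi\sim\pi E/12$ as $E\to0$.

For $\lambda\le\lambda_0$, the only root of $G_a(\lambda)=1$ is therefore $a=1/\lambda$. By Lemma 1(b) and (c), the point mass at $F_1$ is optimal. At $\lambda=\lambda_0$ the root is triple, because $\dot v(\pi)\sim-\pi v(0)^3/24$ as $v(0)\to0$.

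For $\lambda>\lambda_0$, consider the binary channel with transition probabilities $(1\pm\alpha\cos\pi U)/2$. Its rate is $\alpha^2/4+O(\alpha^4)$ and its distortion is $1/6-\alpha^2/(2\pi^2)$. For small $\alpha$ it beats the zero-rate channel, so $N(\lambda)\ge2$.

Now let $\lambda\downarrow\lambda_0$. In the original time scale, the optimal $Q$ converges weakly to the point mass at the identity. Monotone functions that converge to the identity in $L^2$ do so uniformly when their values lie in $[0,1]$. So $b(\lambda t)\to t$ uniformly.

It follows that $t\mapsto G_a(\lambda t)$ converges in $C^1[0,1]$, uniformly for $a$ in a complex neighborhood of any compact subset of $[0,\infty)$. The positive roots of $G_a(\lambda)=1$ are bounded, as shown in the proof of Theorem 1. By Hurwitz's theorem there are eventually at most three of them, and they tend to $1/\lambda_0$.

Differentiating the integral in (5) and using (4) gives
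$$(\log\gamma)'(a)=\Big(\frac1{G_a(\lambda)}-1\Big)\,\partial_a\|G_a\|^2.$$
At $(\lambda,a)=(\lambda_0,1/\lambda_0)$, the function $\partial_aG_a(\lambda t)$ is a positive multiple of $\sin\pi t$. Hence $\partial_a\|G_a\|^2>0$ nearby. By Rolle's theorem, a further root lies between any two consecutive $a_j$. So $2N-1\le3$, and $N=2$.

The same limit shows that $(F_1-F_2)(\lambda t)/(a_1-a_2)$ converges in $C^1$ to a positive multiple of $\sin\pi t$. It vanishes at both endpoints, so $F_1>F_2$ inside $J$. By uniqueness, the reflection $F\mapsto1-F(\lambda-\cdot)$ preserves $Q$. It reverses order, so it exchanges $F_1$ and $F_2$, and $\mu_1=\mu_2$.

We may thus write $F_{1,2}(\lambda t)=t\pm g(t)$, with $g>0$ on $(0,1)$. Definition 2 becomes
$$g''=-2\lambda g\,(1-g'^2),\qquad g(0)=g(1)=0.$$
So $g$ is strictly concave, and $1-g'^2=e^{2\lambda g^2-B}$ with $B=2\lambda\max g^2$. Substituting $g=\sqrt{B/(2\lambda)}\,\sin\theta$ on each monotone piece gives
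$$\lambda=2T_0^2,\qquad\frac16-\Delta_\lambda=\int_0^1g^2=\frac{BT_2}{2\lambda T_0}.$$
By (6) and an integration by parts, the rate is
$$\int_0^1\Big[\tfrac12\log(1-g'^2)+g'\operatorname{artanh}g'\Big]dt=3\lambda\int_0^1g^2-\frac B2.$$
This is the stated formula. Since $T_0$ is continuous and increases strictly from $\pi/2$, every small $B>0$ occurs. ∎
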